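\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mX}{\mathcal{X}}

\title{The second wall for K-moduli spaces of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

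\begin{document}

\begin{abstract}
We compute the second wall for the K-moduli of pairs $(\bP^n,cS)$, where $n\geq 3$ and $S$ is a hypersurface of degree $d\geq n+1$ or of even degree $d\geq 4$. In every degree, we also determine the K-semistable limits when $cd<2$, and when $cd<2+\frac2n$ if $n\geq 6$. They lie on quadrics in $\bP(1^{n+1},2)$ and are characterized by an explicit Hilbert--Mumford inequality. The bound $2+\frac2n$ is optimal. For $d\geq n+1$, we express the normalized K-moduli spaces in this range in terms of classical invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

All varieties are complex, and the coefficient $c$ is rational.

\section{Introduction}

Fix $n\geq 3$ and $d\geq 3$. By a \emph{degeneration} of $\bP^n$ we mean a klt Fano variety $X$ which is the central fiber of a $\bQ$-Gorenstein family over a smooth pointed curve whose other fibers are $\bP^n$. If $D\subset X$ is a limit of hypersurfaces of degree $d$, we call $(X,D)$ a \emph{limit pair}. The K-moduli stack with coefficient $c$ parametrizes the limit pairs for which $(X,cD)$ is K-semistable. It changes only at finitely many \emph{walls} \cite{ADL19}. These are the numbers $c>0$ such that some limit pair is K-semistable at $c$ but not throughout any neighborhood of $c$.

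For $d\geq n+1$, Gao and Zhou \cite{GZ26} proved that the first wall is
$$c_1=\frac{n+1}{nd}\quad(d\text{ even}),\qquad c_1=\frac{n+1}{nd-(n+1)}\quad(d\text{ odd}),$$
and that K-stability agrees with GIT-stability below $c_1$. This note is about what happens beyond $c_1$.

\begin{theorem}\label{thm: main}
Let $n\geq 3$, and suppose that $d\geq n+1$ or that $d\geq4$ is even. Then the two smallest walls are $c_1$ and
$$c_2=\begin{cases}
\dfrac{n+1}{nd-2(n+1)}&\text{if $d$ is even and $d>2(n+1)$,}\\[10pt]
\dfrac{2(n+1)}{2nd-3(n+1)}&\text{if $d$ is odd, and $d>\frac32(n+1)$ or $d=n+1$,}\\[10pt]
\dfrac{n+1}{(n-1)d}&\text{otherwise.}
\end{cases}$$
\end{theorem}

For example, $c_2=\frac25$ for quintic surfaces and for quintic threefolds. We deduce the theorem from a description of all K-semistable limits in a range which reaches $c_2$ and usually goes well past it. Put
$$\tau_n=2\quad(3\leq n\leq5),\qquad \tau_n=2+\frac2n\quad(n\geq6).$$
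For even $d$ and $n\geq 6$, the condition $cd<\tau_n$ reads $c<2c_1$.

Let $P=\bC[x_0,\dots,x_n,y]$, with $\deg x_i=1$ and $\deg y=2$. A \emph{weighted quadric} is a hypersurface in $\Proj P=\bP(1^{n+1},2)$ with equation $G=q(x)-\lambda y\in P_2$, where $\lambda\neq0$ or $q$ has rank at least three. It is isomorphic to $\bP^n$ if $\lambda\ne0$, and otherwise to one of
$$X_k=(x_0^2+\dots+x_{k-1}^2=0),\qquad 3\leq k\leq n+1.$$

\begin{theorem}\label{thm: classification}
A degeneration $X$ of $\bP^n$ with $\delta(X)>1-\frac{\tau_n}{n+1}$ is a weighted quadric. In particular, this holds if $(X,cD)$ is a K-semistable limit pair with $cd<\tau_n$. For $n\geq6$ neither statement allows equality, the second one failing at $cd=\tau_n$ whenever $3\mid d$.
\end{theorem}

A \emph{presentation} of a limit pair on a weighted quadric is any $(G,F)\in P_2\times P_d$ with $(X,D)\cong((G=0),(G=F=0))$. Given weights $w=(a_0,\dots,a_n;b)\in\bQ^{n+2}$ for the variables, let $w(F)$ be the least weight of a monomial of $F$, and let $\ini_wF$ be the sum of the terms of that weight. Define
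\begin{gather*}
j_c=\frac12\Big(\frac1c+\frac d{n+1}\Big),\\
\mu_c(G,F;w)=\frac{d}{n+1}\sum_i a_i+j_c\big(b-w(G)\big)-w(F).
\end{gather*}

\begin{theorem}\label{thm: criterion}
Let $(X,D)$ be a limit pair and let $0<cd<\tau_n$. Then $(X,cD)$ is K-semistable if and only if $X$ is a weighted quadric and $\mu_c(G,F;w)\geq0$ for every presentation $(G,F)$ and every $w$.
\end{theorem}

The moduli spaces can also be written down. Let $A_m$ be the space of $\mathrm{SL}_{n+1}$-invariant homogeneous polynomials of degree $m$ on $\bC[x]_d$. Let $A_m(c)$ consist of those $I\in A_m$ such that $I\big(F(x,sq(x))\big)$ has degree at most $mj_c$ in $s$, for all $F\in P_d$ and all quadratic forms $q$.

\begin{theorem}\label{thm: proj}
For $d\geq n+1$ and $0<cd<\tau_n$, the normalization of the K-moduli space with coefficient $c$ is $\Proj\bigoplus_m A_m(c)$.
\end{theorem}

Since $j_{c_1}=\lfloor d/2\rfloor$, the degree condition is vacuous for $c\leq c_1$, and we get the GIT quotient of \cite{GZ26}. For quartic surfaces, all the walls were found in \cite{ADL23}; the second one is $\frac12$, in agreement with Theorem \ref{thm: main}. For plane curves, the first wall crossing is described in \cite{ADL19}.

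Here is an outline of the proof. Following \cite{HP24, GZ26}, we consider the image $Y\subset\bP^n$ of $X$ under the limiting hyperplane system $|L|$. The slope bound for the canonical extension shows that $Y$ is $\bP^n$ or a quadric (Section \ref{sec: image}). The use of that extension in this problem comes from \cite{GZ26}. The passage through varieties of minimal degree follows recent work on cubic hypersurfaces; see \cite[Chapter 2]{LX26} and the work of Kong--Shen--Zhao--Zhao discussed there. When $Y$ is a quadric, we build a second filling of the family with central fiber $X_k$ and show that the two fillings coincide (Section \ref{sec: quadric}). This step adapts the separatedness arguments of \cite{LWX19, BX19}. A continuity argument in the boundary then gives Theorem \ref{thm: criterion} (Section \ref{sec: criterion}), and the remaining sections are applications of it.

Throughout, we write $N=n+1$ and $\theta=d/N$.

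\section{Preliminaries}

\subsection{Section rings}\label{sec: rings}
Let $X$ be a degeneration of $\bP^n$. We localize the family to $\mX\to\operatorname{Spec}\mO$, where $\mO$ is a discrete valuation ring with uniformizer $t$ and fraction field $K$. Let $\mathcal L$ be the closure of a hyperplane of $\bP^n_K$ and let $L=\mathcal L|_X$. Then $-K_X\sim NL$ and $L^n=1$. Put
$$\mR=\bigoplus_{m\geq0}H^0(\mX,m\mathcal L),\qquad R=\bigoplus_{m\geq0}H^0(X,mL).$$
The sheaves $\mO_\mX(m\mathcal L)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM98}, so they restrict to $\mO_X(mL)$. Kawamata--Viehweg vanishing gives
$$R=\mR/t\mR,\qquad \dim R_m=\binom{m+n}{n}.$$
In particular, every $D\in|dL|$ gives a limit pair.

A weighted quadric is a degeneration of $\bP^n$ with torsion-free class group. For it, $L=\mO(1)$ and $R=P/(G)$.

A klt Fano variety is a degeneration of $\bP^n$ exactly when its Hilbert point, for a sufficiently divisible anticanonical embedding, lies in the orbit closure of the Hilbert point of $\bP^n$. So this property passes to central fibers of special test configurations.

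\subsection{K-stability}
We refer to \cite{BJ20, Xu25} for the general theory. Let $\Delta\geq0$ be $\bQ$-linearly equivalent to $(\deg\Delta)L$, with $\deg\Delta<N$. For a prime divisor $E$ over $X$, let $T_L(E)$ be the pseudo-effective threshold, and put
\begin{gather*}
S_L(E)=\int_0^\infty\vol(L-uE)\,du,\qquad
\delta(X,\Delta)=\inf_E\frac{A_{X,\Delta}(E)}{(N-\deg\Delta)S_L(E)},\\
\beta_\Delta(E)=A_X(E)-\ord_E\Delta-(N-\deg\Delta)S_L(E).
\end{gather*}
The pair is klt and K-semistable if and only if $\beta_\Delta(E)\geq 0$ for all $E$. From the definitions,
\begin{equation}\label{eq: delta}
\delta(X)\geq\Big(1-\frac{\deg\Delta}N\Big)\delta(X,\Delta).
\end{equation}
Since $\beta_\Delta$ is affine in $\Delta$, a proper convex combination of a K-semistable boundary and an lc boundary of degree $N$ is K-semistable. We call this \emph{interpolation}.

An $m$-basis type divisor is $B=\frac1{m\dim R_m}\sum(f_i=0)$, where the $f_i$ form a basis of $R_m$. The maximum of $\ord_EB$ over such $B$ tends to $S_L(E)$. If $0<\gamma<\delta(X,\Delta)$ and $m$ is sufficiently large and divisible, then $(X,\Delta+\gamma(N-\deg\Delta)B)$ is klt for every such $B$.

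\begin{theorem}[{\cite[Theorem 1.2]{LXZ22}, \cite[Theorem 1.1]{BLZ22}}]\label{thm: destabilize}
If $(X,\Delta)$ is log Fano and $\delta(X,\Delta)<1$, then $\delta(X,\Delta)$ is computed by a prime divisor $E$ over $X$. This divisor induces a special test configuration whose central fiber satisfies $\delta(X_0,\Delta_0)=\delta(X,\Delta)$.
\end{theorem}

Our examples come from the following standard construction.

\begin{lemma}\label{lem: cover}
Let $(X,\Delta)\to(\bP^n,\Gamma)$ be a crepant finite Galois cover, with $\Gamma$ supported on hyperplanes. Suppose that there are $\rho\in(0,1)$ and a splitting $\bigoplus V_i$ of the space of linear forms such that:
\begin{enumerate}
\item each hyperplane has its equation in some $V_i$, and any $\dim V_i$ of the equations in $V_i$ are independent;
\item all coefficients are at most $\rho$, and those belonging to $V_i$ add up to $\rho\dim V_i$.
\end{enumerate}
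Then $(X,\Delta)$ is K-semistable.
\end{lemma}

\begin{proof}
The multiplicity of $\Gamma$ along a linear subspace of codimension $r$ is at most $\rho r$. Thus $\Gamma/\rho$ is an lc boundary of degree $N$, and $(\bP^n,\Gamma)$ is K-semistable by interpolation. Crepant finite Galois covers preserve K-semistability \cite{Zhu21, LZ22}.
\end{proof}

We mostly apply this to the \emph{squaring map}
$$X_k\to\bP^n=(z_0+\dots+z_{k-1}=0)\subset\bP^{n+1}_{z_0,\dots,z_n,y},\qquad z_i=x_i^2,$$
whose branch divisor is $\frac12\sum(z_i=0)$.

\begin{example}\label{ex: base}
On $X_k$, the boundary
$$\frac k{2(k-1)}(y=0)+\frac1{k-1}\sum_{i\geq k}(x_i=0)$$
has degree $\frac N{k-1}$ and is K-semistable. Indeed, Lemma \ref{lem: cover} applies with $\rho=\frac k{2(k-1)}$ and the summands $\langle z_0,\dots,z_{k-1}\rangle$, $\langle z_k\rangle,\dots,\langle z_n\rangle$, $\langle y\rangle$.
\end{example}

\subsection{The canonical extension}
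Let $\pi:\hat X\to X_{\rm reg}$ be the $\mathbb G_m$-bundle associated to $L$, and let $\mE=(\pi_*\Omega^1_{\hat X})^{\mathbb G_m}$. This is the extension of $\mO_X$ by $\Omega^1_X$ with class proportional to $c_1(L)$, that is, the dual of the Atiyah sheaf. We extend it reflexively to $X$. The next result is Tian's slope estimate, extended to klt Fano varieties, in our normalization.

\begin{theorem}[{\cite[Lemma 5.9]{XZ26}; see also \cite[Theorem 3.1]{HI26}}]\label{thm: slope}
Every subsheaf $\mG\subset\mE$ satisfies
$$c_1(\mG)\cdot L^{n-1}\leq-\min\{1,\delta(X)\}\cdot\operatorname{rank}\mG.$$
\end{theorem}

\section{The image of the linear system $|L|$}\label{sec: image}

In this section and the next, $X$ is a degeneration of $\bP^n$ and $\delta=\min\{1,\delta(X)\}$.

\begin{lemma}\label{lem: forms}
Let $V\subset R_1$ be a subspace and let $Z$ be a resolution of the image of the map defined by $V$. Write $r=\dim Z$, and let $H$ be the hyperplane class on $Z$. If $H^0(Z,K_Z+aH)\ne0$ for an integer $a\geq1$, then $a\geq(r+1)\delta$.
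\end{lemma}

\begin{proof}
The map $f:X\dashrightarrow Z$ is defined in codimension one, and $L-f^*H$ is effective. Fix $0\neq x\in V$. A section of $K_Z+aH$ is a rational $r$-form $\omega$ with poles bounded by $a$ times the member of $|H|$ defined by $x$. Hence $x^af^*\omega$ is a regular form on $\hat X$. So is its exterior derivative
$$a\,x^a\,\frac{dx}x\wedge f^*\omega\neq0.$$
Let $\mG\subset\mE$ be the saturated subsheaf of rank $r+1$ generically spanned by $dx/x$ and $f^*\Omega^1_Z$. The displayed form shows that $c_1(\mG)+aL$ is effective. Now apply Theorem \ref{thm: slope}.
\end{proof}

\begin{proposition}\label{prop: image}
Suppose $\delta>1-\tau_n/N$. Then the image $Y$ of $|L|$ is either $\bP^n$ or a quadric of rank $k\geq4$. If $k=4$, then $\delta\leq\frac23$ and $n\leq4$.
\end{proposition}

\begin{proof}
The hypothesis implies
\begin{equation}\label{eq: three}
\delta>\tfrac12,\qquad \delta>1-\tfrac2n,\qquad \delta>\tfrac23\ \text{ if }n\geq5.
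\end{equation}
If $\dim V\geq3$, then $Z$ cannot be a curve. Otherwise $\deg H\geq2$, so $K_Z+H$ is effective, and Lemma \ref{lem: forms} gives $\delta\leq\frac12$. In particular $r=\dim Y\geq2$, and the nondegenerate variety $Y$ lies on no quadric of rank at most three.

Suppose $Y$ lies on a quadric of rank four. The four linear forms involved then map $X$ onto a smooth quadric surface, on which $K_Z+2H=0$. Thus $\delta\leq\frac23$, and so $n\leq4$.

Assume $r\leq n-1$, and let $Z$ be a resolution of $Y$. We have
$$(r+1)\delta>(r+1)\big(1-\tfrac2n\big)\geq r-1,$$
so $H^0(Z,K_Z+(r-1)H)=0$. Also $H^1(Z,\mO_Z)=0$, because $Z$ is dominated by a klt Fano variety. If $r\geq3$, both vanishings pass to a general member of $|H|$, with $r-1$ in place of $r$, since
$$H^1(Z,K_Z+(r-2)H)=H^2(Z,-H)=0.$$
We continue down to a surface. There $H^0(K+H)=H^1(K)=0$, so the curve section is $\bP^1$. At each step $h^0(H)$ drops by exactly one, whence $h^0(Z,H)=r+\deg Y$. On the other hand $H^0(Z,H)$ embeds in $R_1$, so it has dimension $n+1$. Therefore $\deg Y=n-r+1$, and $Y$ has minimal degree.

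Suppose $r\leq n-2$. By \cite{EH87}, $Y$ is a rational normal scroll, the Veronese surface, or a cone over one of these. Its ideal is generated by $2\times2$ minors, which have rank at most four. Hence $n=4$, and $Y$ is the cubic scroll $S(1,2)$ or the cone $S(0,3)$. Both lie on quadrics of rank three, a contradiction. So $Y$ is a quadric.
\end{proof}

\section{The case where $Y$ is a quadric}\label{sec: quadric}

We begin by comparing two fillings of the same family.

\begin{lemma}\label{lem: comparison}
Let $\mX,\mX'$ be families as in Section \ref{sec: rings} with the same generic fiber, and let $(X,L)$, $(X',L')$ be their central fibers. If the center of $\ord_X$ on $\mX'$ is a prime divisor $W$ of $X'$, then
$$\delta\, NS_{L'}(W)+(1-\delta)NT_{L'}(W)\geq1.$$
\end{lemma}

\begin{proof}
Fix a rational $\gamma\in(0,\delta)$ and a sufficiently large and divisible $m$. The modules $\mR_m$ and $\mR'_m$ are lattices in the same $K$-vector space. So there is a basis $\{f_i\}$ of the first which becomes a basis of the second after rescaling by powers of $t$. The associated basis type divisor $B$ on $\bP^n_K$ specializes to a basis type divisor on both $X$ and $X'$.

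Choose $g\in\mR_m$ with general reduction, and put
$$\Gamma_K=\gamma NB+\frac{(1-\gamma)N}m(g=0).$$
Let $\Gamma$ and $\Gamma'$ be its closures in $\mX$ and $\mX'$. The pair $(X,\Gamma|_X)$ is klt, so $(\mX,X+\Gamma)$ is plt by inversion of adjunction.

Both $K_\mX+X+\Gamma$ and $K_{\mX'}+X'+\Gamma'$ are $\bQ$-linearly trivial. On a common resolution, the two crepant boundaries are therefore $\bQ$-linearly equivalent, and they agree on the generic fiber. So they differ by a multiple of the central fiber. In other words, there is $\kappa\in\bQ$ such that for all divisors $E$,
$$A_{\mX,X+\Gamma}(E)-A_{\mX',X'+\Gamma'}(E)=\kappa\ord_E(t).$$
Taking $E=X'$ gives $\kappa\geq0$. Taking $E=X$ then gives $A_{\mX',X'+\Gamma'}(X)\leq0$. Thus $(\mX',X'+\Gamma')$ is not plt at the generic point of $W$. By inversion of adjunction,
$$1\leq\ord_W(\Gamma'|_{X'})\leq\gamma N\ord_W(B_{X'})+(1-\gamma)NT_{L'}(W),$$
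where $B_{X'}$ is the specialization of $B$. Let $m\to\infty$ and then $\gamma\to\delta$.
\end{proof}

\begin{theorem}\label{thm: quadric}
If $\delta(X)>1-\tau_n/N$, then $X$ is a weighted quadric.
\end{theorem}

\begin{proof}
Let $x_0,\dots,x_n$ be a basis of $R_1$. If $Y=\bP^n$, then $\bC[x]\subset R$, and the Hilbert functions force equality. By Proposition \ref{prop: image}, we may assume $Y=(q=0)$, with $q$ of rank $k\geq4$. Then $R_2$ is spanned by the products $x_ix_j$ and one further element $y$.

Lift $x_i$ and $y$ to $\mR$. The map $\mO[x,y]_2\to\mR_2$ is surjective, and its kernel is generated by an element $\tilde G\equiv q \pmod t$. The coefficient of $y$ in $\tilde G$ is nonzero, since the $x_i$ are coordinates on $\bP^n_K$. Hence $\mR'=\mO[x,y]/(\tilde G)$ is a subring of $\mR$ with $\mR'\otimes K=K[x]$. It defines a second family $\mX'$, with central fiber $X_k$.

If the map $R'=P/(q)\to R$ is injective, then it is bijective by counting dimensions, and we are done. Suppose its kernel $\mathfrak p$ is nonzero. This prime meets $\bC[x]/(q)$ trivially, so it has height one. It contains no nonzero element of degree at most two. The corresponding prime divisor $W\subset X_k$ is the center of $\ord_X$ on $\mX'$.

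If $k\geq5$, then $R'$ is factorial, so $W\sim lL'$ with $l\geq3$. Thus $T_{L'}(W)=NS_{L'}(W)=1/l$. Lemma \ref{lem: comparison} gives $\delta+(1-\delta)N\geq3$, that is, $\delta\leq1-\frac2n$. This contradicts \eqref{eq: three}.

If $k=4$, then $X_k$ is toric, with Cox ring $\bC[u_0,u_1,v_0,v_1,x_4,\dots,x_n,y]$. The variables $u_i,v_i,x_i,y$ have bidegrees $(1,0),(0,1),(1,1),(2,2)$, and $R'_m$ is the part of bidegree $(m,m)$. Let $(l_1,l_2)$ be the bidegree of the equation of $W$. This equation involves $y$, because $\mathfrak p$ meets $\bC[x]/(q)$ trivially. So $l_1,l_2\geq2$, and moreover $(l_1,l_2)\neq(2,2)$.

The sections in $R'_m$ vanishing to order at least $i$ along $W$ correspond to polynomials of bidegree $(m-il_1,m-il_2)$. This space is zero for $i>m/3$, and its dimension is always at most $\dim R'_{m-2i}$. Therefore
$$T_{L'}(W)\leq\tfrac13,\qquad NS_{L'}(W)\leq\tfrac12.$$
By Proposition \ref{prop: image}, $\delta\leq\frac23$ and $(1-\delta)N<\tau_n=2$. The left side in Lemma \ref{lem: comparison} is then less than $\frac13+\frac23$, a contradiction.
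\end{proof}

\section{The numerical criterion}\label{sec: criterion}

In this section $X$ is a weighted quadric and $D\in|dL|$. Note that $\mu_c$ is unchanged when a multiple of $(1,\dots,1;2)$ is added to $w$.

The ring $P/(\ini_wG)$ is graded by degree and by weight, with Hilbert series
$$\frac{1-s^2z^{w(G)}}{(1-s^2z^b)\prod_i(1-sz^{a_i})}.$$
Differentiating at $z=1$ shows that its average weight in degree $m$, divided by $m$, tends to
$$\sigma(w)=\frac1N\Big(\sum a_i+\frac{b-w(G)}2\Big).$$
The definition of $\mu_c$ can now be rewritten as
\begin{equation}\label{eq: mu}
c\,\mu_c(G,F;w)=\sum a_i+b-w(G)-c\,w(F)-(N-cd)\sigma(w).
\end{equation}

\begin{proposition}\label{prop: necessary}
Let $0<cd<N$. If $(X,cD)$ is K-semistable, then $\mu_c(G,F;w)\geq0$ for every presentation and every $w$.
\end{proposition}

\begin{proof}
We may assume that all weights are positive. Choose monomials forming a basis of $(P/(\ini_wG))_m$. They also form a basis of $R_m$. Let $B$ be the resulting basis type divisor, and let $\tilde B$ be the divisor on $\mathbb A^{n+2}$ given by the same formula.

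For $\gamma\in(0,1)$ and $m$ large and divisible, $(X,cD+\gamma(N-cd)B)$ is log Fano, so its affine cone is klt. By inversion of adjunction,
$$\big(\mathbb A^{n+2},\ (G=0)+c(F=0)+\gamma(N-cd)\tilde B\big)$$
is lc at the origin. Evaluating on the monomial valuation $w$ gives
$$\sum a_i+b\geq w(G)+c\,w(F)+\gamma(N-cd)w(\tilde B).$$
Let $m\to\infty$, so that $w(\tilde B)\to\sigma(w)$. Then let $\gamma\to1$ and use \eqref{eq: mu}.
\end{proof}

\begin{lemma}\label{lem: special}
Suppose a prime divisor $E$ over $X$ induces a special test configuration whose central fiber $X_0$ is a weighted quadric. Then there are a presentation $(G,F)$ and weights $w$ such that $X_0=(\ini_wG=0)$ and $\beta_{cD}(E)=c\,\mu_c(G,F;w)$.
\end{lemma}

\begin{proof}
By the argument in Section \ref{sec: rings}, $\gr_ER$ is the section ring of the limit of $L$ on $X_0$. This limit is $\mO(1)$, because the class group is torsion-free.

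Choose generators $x_0,\dots,x_n,y$ of $\gr_ER$ which are homogeneous for $\ord_E$, and let $w$ record their orders. Lift them to $R$. (If $X_0=\bP^n$, take $y=0$ with any weight.) The surjection $P\to R$ induces the filtration of $\ord_E$. Its kernel is generated by some $G\in P_2$, with $\gr_ER=P/(\ini_wG)$. Choose an equation $F$ of $D$ with $w(F)=\ord_ED$.

We have $S_L(E)=\sigma(w)$. The log discrepancy $A_X(E)$ is the weight of a generator of the canonical module of $\gr_ER$, which by adjunction is $\sum a_i+b-w(G)$. Now use \eqref{eq: mu}.
\end{proof}

\begin{proposition}\label{prop: sufficient}
Suppose that $0<cd<\tau_n$, or that $cd=\tau_n$ and $X=X_N$. If $\mu_c(G,F;w)\geq0$ for all presentations and weights such that $\ini_wG$ defines a weighted quadric, then $(X,cD)$ is K-semistable.
\end{proposition}

\begin{proof}
We first find a K-semistable boundary $\Delta_0$ of degree less than $\tau_n$. For $X=\bP^n$, take $\Delta_0=0$. For $X=X_k$, take the boundary in Example \ref{ex: base}. The hypothesis for $w=(1^k,0^{N-k};0)$ gives $k\theta\geq2j_c$, that is, $\deg\Delta_0=\frac N{k-1}\leq cd$. If $k=N$, then also $\deg\Delta_0=\frac Nn<2$.

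Put $\Delta_u=(1-u)\Delta_0+ucD$, and suppose that $\Delta_1$ is not K-semistable. The inequalities $\beta_{\Delta_u}(E)\geq0$ cut out an interval $[0,u_0]$ with $u_0<1$. The pair $(X,\Delta_u)$ is klt at $u_0$, and hence near $u_0$. There the function $(N-\deg\Delta_u)\delta(X,\Delta_u)$ is a finite-valued infimum of affine functions of $u$, so it is continuous. Since $\deg\Delta_{u_0}<\tau_n$, we can choose a rational $u\in(u_0,1)$ with
$$\delta(X,\Delta_u)<1,\qquad\Big(1-\frac{\deg\Delta_u}N\Big)\delta(X,\Delta_u)>1-\frac{\tau_n}N.$$

Let $E$ and $X_0$ be given by Theorem \ref{thm: destabilize} for $(X,\Delta_u)$. By \eqref{eq: delta} and Theorem \ref{thm: quadric}, $X_0$ is a weighted quadric. We have $\beta_{\Delta_0}(E)\geq0>\beta_{\Delta_u}(E)$, and so $\beta_{cD}(E)<0$. By Lemma \ref{lem: special}, this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
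Combine \eqref{eq: delta}, Theorem \ref{thm: quadric}, and Propositions \ref{prop: necessary} and \ref{prop: sufficient}.
\end{proof}

\section{Lower bound for the second wall}

In this section $d$ is as in Theorem \ref{thm: main}. It is convenient to replace $c$ by the increasing parameter
$$e=d-2j_c=n\theta-\frac1c,\qquad\text{so that}\qquad c=\frac N{nd-eN}.$$
The value $c_1$ corresponds to $e_1=0$ for even $d$, and to $e_1=1$ for odd $d$. The value $c_2$ corresponds to
$$e_2=\begin{cases}\min\{\theta,2\}&d\text{ even},\\ \min\{\theta,\frac32\}&d\text{ odd},\ d>N,\\ \frac32&d\text{ odd},\ d=N.\end{cases}$$
If $e\leq\theta$, then $cd\leq\frac N{n-1}\leq2$. In the last case $n\geq4$, and $c_2d=\frac{2N}{2n-3}\leq2$. So we always have $c_2d\leq\tau_n$.

\begin{lemma}\label{lem: wall}
Let $c$ be a wall with $cd<\tau_n$. Then there are weights $w=(a_0,\dots,a_n;2)$ and nonzero $w$-homogeneous polynomials $q\in\bC[x]_2$ and $F_0\in P_d$ such that
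$$w(q)=0,\qquad\mu_c(q,F_0;w)=0,\qquad\mu_c(q,F_0;w')\geq0\ \text{ for all }w'.$$
These properties persist under linear changes of the $x_i$ which preserve the $w$-grading.
\end{lemma}

\begin{proof}
Consider the hyperplanes on which two monomials of degree $2$, or two monomials of degree $d$, have equal weight. They cut $\bQ^{n+2}$ into finitely many cones, and every function $\mu_c(G,F;\cdot)$ is linear on each cone. It is enough to test generators of these cones. So, for a given limit pair, Theorem \ref{thm: criterion} amounts to finitely many inequalities which are affine in $j_c$.

At a wall, one of these inequalities is an equality and depends on $c$. Thus there are a presentation $(G,F)$ of a pair which is K-semistable at $c$, and weights $w$, with $\mu_c(G,F;w)=0$ and $b\ne w(G)$. Then $q=\ini_wG$ does not involve $y$. Put $F_0=\ini_wF$. For small $\epsilon>0$,
$$0\leq\mu_c(G,F;w+\epsilon w')=\epsilon\,\mu_c(q,F_0;w').$$
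The same argument applies after a graded linear change of coordinates.

Since $q$ and $F_0$ are $w$-homogeneous, we may finally shift $w$ and multiply it by a nonzero number of either sign, to arrange $w(q)=0$ and $b=2$.
\end{proof}

\begin{proposition}\label{prop: gap}
If $c<c_2$ is a wall, then $c=c_1$.
\end{proposition}

\begin{proof}
Take $w,q,F_0$ as in Lemma \ref{lem: wall}. After a graded change of coordinates, $q$ is a nondegenerate form in $x_0,\dots,x_{k-1}$. As $w(q)=0$, the weights of these variables add up to zero. Hence
\begin{equation}\label{eq: weight}
w(F_0)=\theta\sum_{i\geq k}a_i+d-e.
\end{equation}
The inequality for $w'=(1^k,0^{N-k};0)$ gives $(N-k)\theta\leq e<e_2$. So either $k=N$, or else $k=n$ and $d=N$ is odd.

\smallskip
\emph{Case $k=N$.} Write $F_0=\sum_i y^{(d-i)/2}g_i(x)$, where $\deg g_i=i\equiv d\pmod2$. By \eqref{eq: weight}, each nonzero $g_i$ has weight $i-e$. The inequality for $w'=(1^N;0)$ shows that $g_i\neq0$ for some $i\leq e<2$. If $d$ is even, then $g_0$ is a nonzero constant, and so $e=0$.

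Let $d$ be odd, so that $g_1\neq0$, and suppose $e\neq1$. Then $g_1$ has nonzero weight. The form $q$ pairs opposite weight spaces perfectly, so we can choose graded coordinates with
$$g_1=x_0,\qquad q=x_0x_1+q'(x_2,\dots,x_n).$$
Take $w'=(1,-1,0,\dots,0;-4)$. The term $y^{(d-1)/2}x_0$ has $w'$-weight $3-2d$. For $i\geq3$, the term $y^{(d-i)/2}g_i$ has $w'$-weight at least $i-2d\geq3-2d$. Thus
$$0\leq\mu_c(q,F_0;w')=-2(d-e)-(3-2d)=2e-3,$$
contrary to $e<e_2\leq\frac32$.

\smallskip
\emph{Case $k=n$, with $d=N$ odd.} The inequality for $w'=(3^n,1;0)$ gives $w'(F_0)\leq3e-2<3$. By parity, $F_0$ must contain the monomial $x_ny^{(d-1)/2}$. Its $w$-weight is $a_n+d-1$, so \eqref{eq: weight} gives $e=1$.
\end{proof}

\section{Optimal bounds}

We now construct pairs which are K-semistable at $c_1$ and at $c_2$.

\begin{lemma}\label{lem: examples}
Let $d$ be as in Theorem \ref{thm: main}, and let the $\lambda_i$ be general constants. The pair $(X,c(F=0))$ is K-semistable in the following cases.
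\begin{enumerate}
\item $e\in\{0,1,2\}$, with $e\equiv d\pmod 2$ and $e\leq\theta$. Here $X=X_N$ and $F=y^{(d-e)/2}g_e$, where $g_0=1$, $g_1=x_0$ and $g_2=\sum\lambda_ix_i^2$.
\item $e=\theta$. Here $X=X_n$ and $F=x_n^{e_1}\prod_{i=1}^{\lfloor d/2\rfloor}(y-\lambda_ix_n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem: cover} to the squaring map, with $\rho=\frac{1+c\theta}2$. The boundary $\Gamma$ has total degree $N\rho$. Note that $c\leq\frac12<\rho<1$, because $cd\leq2$ and $d\geq4$.

In (1), use the summands $\langle z_0,\dots,z_n\rangle$ and $\langle y\rangle$. The coefficient of $(y=0)$ is $c(d-e)/2=\rho$, so the other coefficients add up to $n\rho$.

In (2), we have $\rho=\frac n{2(n-1)}$. Use the summands $\langle z_0,\dots,z_{n-1}\rangle$ and $\langle z_n,y\rangle$. The coefficients in the first add up to $\frac n2=(n-1)\rho$, so those in the second add up to $2\rho$.

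In both cases each coefficient is $\rho$, $\frac12$, $c$ or $\frac{1+c}2$. The last occurs only for odd $d$, where $\theta\geq1$. So all of them are at most $\rho$.
\end{proof}

\begin{lemma}\label{lem: odd example}
Let $d\geq N$ be odd, let $e=\frac32$, and suppose $cd\leq\tau_n$. Put $j=\frac{d-3}2$. Then the pair $(X,cD)$ given by
$$X=(\xi_0\xi_1+\xi_2^2+\dots+\xi_n^2=0),\qquad D=\big(\eta^j(\xi_0\eta+\xi_1^3)=0\big),$$
where $\deg\xi_i=1$ and $\deg\eta=2$, is K-semistable.
\end{lemma}

\begin{proof}
We check the hypothesis of Proposition \ref{prop: sufficient}, noting that $j_c=j+\frac34$. In any presentation, $G$ is a nondegenerate quadratic form in $x$ and the $\xi_i$ are linear in $x$. After scaling $y$, we have $\eta=y+g(x)$. Shift $w$ so that $w(G)=0$.

Since $\ini_wG$ is irreducible, the filtration induced by $w$ on $R$ comes from a valuation $v$. It satisfies $w(F)\leq v(F)$, and
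$$v\Big(\sum r_i(x)y^i\Big)=\min_i\{v(r_i)+ib\}.$$
Put $\alpha_i=v(\xi_i)$ and $b'=v(\eta)\leq b$. The value $v(\xi_0\eta+\xi_1^3)$ is at most $\alpha_0+b$, and it equals $3\alpha_1$ if $3\alpha_1<\alpha_0+b'$. Therefore
$$v(\xi_0\eta+\xi_1^3)\leq\min\{\alpha_0+b',3\alpha_1\}+b-b'\leq\tfrac34(\alpha_0+\alpha_1+b')+b-b'.$$
Adding $jb'$ and using $j\geq1$, we obtain
$$w(F)\leq\tfrac34(\alpha_0+\alpha_1)+j_cb.$$

If a filtered vector space carries a nondegenerate symmetric $2$-tensor of nonnegative weight, then its weights have nonnegative sum, as one sees from a nonzero term of the discriminant. Apply this to $G$ on $R_1$, and to its image on $R_1/\langle\xi_0,\xi_1\rangle$. The weights of $\langle\xi_0,\xi_1\rangle$ add up to at least $\alpha_0+\alpha_1$. We conclude that
$$\sum a_i\geq\max\{0,\alpha_0+\alpha_1\}.$$
Since $\theta\geq1$, it follows that $w(F)\leq\theta\sum a_i+j_cb$, as required.
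\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: gap}, it remains to show that $c_1$ and $c_2$ are walls. Lemmas \ref{lem: examples} and \ref{lem: odd example} provide a K-semistable limit pair at each of these values.

In each example, $G$ and $F$ are homogeneous for some $w$ with $b\neq w(G)$. We take $w=(1^k,0^{N-k};0)$ on $X_k$ in Lemma \ref{lem: examples}, and $w=(1,-1,0,\dots,0;-4)$ in Lemma \ref{lem: odd example}. If such a pair is K-semistable at $c'$, then Proposition \ref{prop: necessary} for $\pm w$ gives $\mu_{c'}(G,F;w)=0$. This equation determines $c'$. So the pair is K-semistable at a single value, which is therefore a wall.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classification}]
The first two assertions follow from Theorem \ref{thm: quadric} and \eqref{eq: delta}. For the last one, let
$$X=(x_0^3+\dots+x_n^3=0)\subset\bP(1^N,3),$$
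and let $z$ be the coordinate of degree three. The equation $\sum x_i^3=tz$ deforms $X$ to $\bP^n$. The image of $|L|$ is a cubic, so $X$ is not a weighted quadric.

Put $\rho=\frac{2N}{3n}$ and $\Delta=\rho(z=0)$. Lemma \ref{lem: cover} applies to the map $[x_0^3:\dots:x_n^3:z]$, whose branch divisor consists of $N$ hyperplanes with coefficient $\frac23$. Hence $\Delta$ is a K-semistable boundary of degree $2+\frac2n$, and $\delta(X)\geq1-\frac2n$. If $3\mid d$, then $\Delta=cD$ with $D=\frac d3(z=0)$ and $cd=2+\frac2n$.
\end{proof}

\section{The moduli spaces}

We use three general facts, for which see \cite{LXZ22, Xu25}. K-semistability is open in families. The K-moduli space is proper. The CM line bundle descends to an ample $\bQ$-line bundle on it.

\begin{proof}[Proof of Theorem \ref{thm: proj}]
For $c<c_1$ this is \cite[Theorem 1.1]{GZ26}, so assume $c\geq c_1$. Let $M$ be the normalized K-moduli space and $\Lambda$ its CM line bundle. Let $U\subset P_2\times P_d$ be the open set of all presentations $(G,F)$, with $G=q-\lambda y$. Let $U_c\subset U$ be the K-semistable locus. On $U^\circ=U\cap(\lambda\neq0)$, the universal pair is pulled back from the universal hypersurface by the smooth map
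$$\phi:U^\circ\to\bP(\bC[x]_d),\qquad(G,F)\mapsto[F(x,q/\lambda)].$$

First, $U\setminus U_c$ has codimension at least two. Indeed, since $d\geq N$, every hypersurface $S$ with $(\bP^n,S)$ lc gives a K-semistable pair by interpolation. The remaining hypersurfaces have codimension at least two, because a general singular hypersurface is nodal. Now take a general point of the irreducible divisor $(\lambda=0)$. The pair $(X_N,D)$ is K-semistable at $c_1$, by Lemma \ref{lem: examples}(1) and openness. It is also lc: $D$ is smooth away from the vertex, and on the orbifold chart at the vertex it either misses the origin or has an ordinary double point there. Interpolation shows that the point lies in $U_c$.

Second, the map $U_c\to M$ is surjective. Every point of $M$ is the limit of a curve of smooth hypersurfaces. After base change, this family has a K-semistable filling, whose central fiber lies on a weighted quadric by Theorem \ref{thm: classification}. Lifting generators from $R$ to $\mR$ lifts the curve to $U_c$.

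Let $\Lambda_U$ be the CM line bundle of the family over $U$. Rescale all CM line bundles so that the one on $\bP(\bC[x]_d)$ is $\mO(1)$. The weight of $\Lambda_U$ on a test configuration as in Lemma \ref{lem: special} is a fixed multiple of $\beta_{cD}$. With our scaling it equals $\mu_c$, since $\mu_c$ is the usual Hilbert--Mumford weight when $G=y$.

Fix a sufficiently divisible $m$. A section of $m\Lambda$ restricts to an invariant section on the lc hypersurfaces, and so it defines an element of $A_m$. Conversely, each $I\in A_m$ defines a rational section of $m\Lambda$. By the two properties above and the normality of $M$, this section is regular if and only if $\phi^*I$, viewed as a section of $m\Lambda_U$, has no pole along $(\lambda=0)$.

The polynomial $F(x,q/\lambda)$ trivializes $m\Lambda_U$ on $U^\circ$. The trivializing section has divisor $m\kappa(\lambda=0)$ on $U$, for some $\kappa$. To find $\kappa$, restrict to the curve $\lambda\mapsto(q-\lambda y,F)$, where $q$ and $F\in\bC[x]_d$ are general. This is the test configuration with $w=(0,\dots,0;1)$, and the trivializing section is $\mathbb G_m$-invariant on it. Hence $\kappa=\mu_c(G,F;w)=j_c$.

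The order of $\phi^*I$ along $(\lambda=0)$ is therefore $mj_c-\deg_sI(F(x,sq))$, for general $q$ and $F\in P_d$. So $H^0(M,m\Lambda)=A_m(c)$. Since $\Lambda$ is ample, the theorem follows.
\end{proof}

\begin{remark}
Two questions are left open. For $n=3,4,5$, we do not know whether $\tau_n$ can be raised to $2+\frac2n$. The difficulty is that $Y$ may then lie on quadrics of rank three or four, for which our estimates are too weak. This does not affect Theorem \ref{thm: main}. For odd $d\leq n$, Theorem \ref{thm: criterion} still applies, but we have not extracted from it a closed formula for the second wall.
\end{remark}

\end{document}
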